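\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\rb}{\bar\rho}
\newcommand{\rh}{\rho_\hbar}
\newcommand{\rr}{\mathfrak r}
\newcommand{\js}{\langle s\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Moving corner layers and the Thomas--Fermi limit]{Moving corner layers and the time-dependent\\ Thomas--Fermi limit for the Choquard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

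\begin{abstract}
We justify the Thomas--Fermi approximation for the evolution equation
$$i\hbar\partial_t\psi+\tfrac{\hbar^2}{2}\Delta\psi=(U+|\psi|^{q-2})\psi-G(I_\alpha*|\psi|^p)|\psi|^{p-2}\psi$$
when the limit as $\hbar\to0$ is a body of fluid with a moving free boundary. For $p=2$ the limit is the Euler or Euler--Poisson system in a physical vacuum. Its amplitude is singular at the boundary, and is not in $H^1$ if $q\ge4$. We prove that every smooth potential flow of this kind describes a solution $\psi$, including its phase, for as long as the flow stays smooth. For $q>5/2$ we show that the moving boundary carries a corner layer of width $\hbar^{2/3}$ with a profile of Painlev\'e~II type. This covers the defocusing Schr\"odinger equation and the Gross--Pitaevskii--Poisson equation, for which we find the exact size of the error in the Thomas--Fermi density. For all $p\ge2$ we prove convergence of the density and the current to any regular limit flow. For $p>2$ we also compute the boundary jump of the Thomas--Fermi ground states.
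\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
We consider the limit $\hbar\to0$ in the time-dependent Choquard equation with local repulsion,
\begin{equation}\tag{$S_\hbar$}\label{S}
i\hbar\partial_t\psi+\tfrac{\hbar^2}{2}\Delta\psi=(U+|\psi|^{q-2})\psi-G(I_\alpha*|\psi|^p)|\psi|^{p-2}\psi\quad\text{in }\R^N.
\end{equation}
Here $q>p\ge2$, $G\in\{0,1\}$, and $I_\alpha(x)=A_\alpha|x|^{\alpha-N}$ is the kernel of $(-\Delta)^{-\alpha/2}$. The real potential $U(x)$ is smooth, and bounded together with its derivatives; for confining traps see Remark~\ref{r-trap}. If $G=1$ and $U=0$, then $e^{it/\hbar}u(x)$ with $u\ge 0$ solves \eqref{S} exactly when
$$-\tfrac{\hbar^2}{2}\Delta u+u+u^{q-1}=(I_\alpha*u^p)u^{p-1}.$$
Greco, Huang, Liu and Moroz \cite{GHLM}, building on \cite{LM}, proved that along a sequence $\hbar\to0$ ground states of this equation converge to a ground state of
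\begin{equation}\tag{$T\!F$}\label{TF}
u+u^{q-1}=(I_\alpha*u^p)u^{p-1}.
\end{equation}
For $p\ge2$ the limit occupies a ball. At the edge of the ball it vanishes continuously if $p=2$, and it jumps if $p>2$.

In physics the approximation is used far beyond ground states. Put
$$n=\frac p2,\qquad \gamma=\frac q2,\qquad k=\frac1{\gamma-1}=\frac2{q-2}.$$
One substitutes $\psi=\sqrt{\rb}\,e^{iS/\hbar}$, sets $v=\nabla S$, and discards the quantum potential $\hbar^2\Delta\sqrt{\rb}/(2\sqrt{\rb})$. On the set $\{\rb>0\}$ this leaves
\begin{equation}\label{Euler}
\begin{gathered}
\partial_t\rb+\dv(\rb v)=0,\qquad \partial_tv+v\cdot\nabla v+\nabla g=0,\\
g=U+\rb^{\gamma-1}-V\rb^{n-1},\qquad V=G\,I_\alpha*\rb^n.
\end{gathered}
\end{equation}
For the Gross--Pitaevskii--Poisson equation ($N=3$, $\alpha=p=2$, $q=4$) this step turns a self-gravitating condensate into a polytropic star \cite{BH,Chavanis}. For $G=0$ it underlies the standard description of oscillating and expanding laboratory condensates \cite{CD}. In both applications the fluid has a free boundary, near which $\rb^{\gamma-1}$ is comparable to the distance to the boundary. This is called a \emph{physical vacuum}; see \cite{CS,JM,GL,IT} for the well-posedness theory. For $q=4$ the discarded term is unbounded there, and the approximate wave function has infinite energy.

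The classical justification of \eqref{Euler} for local nonlinearities is due to Grenier \cite{Grenier}, Alazard and Carles \cite{AC}, and Chiron and Rousset \cite{CR}. It requires an amplitude that is smooth across the vacuum boundary. For $q=4$ this forces $\nabla\rb=0$ on the boundary and so excludes the examples above. See also \cite{JW,LZ} for the modulated energy approach, and \cite{GZ} for the layer at a fixed wall. For \emph{stationary} trapped condensates, Dalfovo, Pitaevskii and Stringari \cite{DPS} predicted that the corner is rounded off by a Painlev\'e~II layer. This was proved by Gallo and Pelinovsky \cite{GP} and by Karali and Sourdis \cite{KS}. We are not aware of a previous result that justifies the WKB approximation, or identifies the layer, at a moving physical vacuum boundary, even for $G=0$ and $N=1$. This paper does both.

\subsection{The moving corner layer and the main result}\label{s-main}
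Let $p=2$ and write $\rb=h_+^k$. By a \emph{smooth flow} we mean a pair $h,S\in C^\infty([0,T]\times\R^N)$ with the following properties. The sets $\Omega_t=\{h(t,\cdot)>0\}$ lie in a fixed ball, $\nabla h\ne0$ on $\Gamma_t=\partial\Omega_t$, and in $\Omega_t$
\begin{equation}\label{hS}
\partial_th+\nabla S\cdot\nabla h+\tfrac1k h\Delta S=0,\qquad
\partial_tS+\tfrac12|\nabla S|^2+h+U-V=0 .
\end{equation}
Only the values on $\overline\Omega_t$ matter, and we normalise the others. We cut off $S$ far away. We modify $h(0,\cdot)$ so that it is negative outside $\overline\Omega_0$ and equals $-1$ far away. Then we define $h$ everywhere by the first equation in \eqref{hS}. We also fix a smooth function $\beta(t,x)>0$ with
\begin{equation}\label{beta}
\beta=\big(\tfrac12|\nabla h|^2\big)^{1/3}\quad\text{on }\Gamma_t .
\end{equation}
We may assume that $S=0$, $h=-1$ and $\beta=1$ outside a ball $B_{R_0}$.

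Let $P>0$ be the solution, constructed in Appendix~\ref{app}, of
\begin{equation}\label{P}
P''=(P^{2/k}-s)P\ \text{ on }\R,\qquad P(-\infty)=0,\qquad \lim_{s\to+\infty}s^{-k/2}P(s)=1 .
\end{equation}
For $q=4$, the function $P(-s)/\sqrt2$ is the Hastings--McLeod solution of the second Painlev\'e equation \cite{HM}. Define
\begin{equation}\label{a}
\ell=\hbar^{2/3},\qquad a=(\ell\beta)^{k/2}P\Big(\frac{h}{\ell\beta}\Big),\qquad a_\hbar=\chi a .
\end{equation}
Here $0\le\chi(x)\le1$ is a compactly supported cutoff, equal to $1$ on $B_{R_0}$, all of whose positive powers are smooth. It acts only where $a$ is an exponentially small constant. Errors will be measured by
\begin{equation}\label{omega}
\omega=\hbar^4\int_\ell^1r^{k-4}dr\sim
\begin{cases}\hbar^{2+2k/3},&k<3,\\ \hbar^4|\log\hbar|,&k=3,\\ \hbar^4,&k>3.\end{cases}
\end{equation}
Note that $\omega=o(\hbar^2)$ for every $q>2$.

A \emph{solution} of \eqref{S} on $[0,T']$ is a distributional solution $\psi\in C([0,T'];H^1\cap L^q)$ that conserves energy and obeys the local balance laws of mass and momentum, \eqref{mass} and \eqref{mom}. If $(N-2)q<2N$ in the next theorem, these are the usual $H^1$ solutions \cite{Cazenave}. For them the balance laws follow from the same regularisation as the virial identity.

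\begin{theorem}\label{t-main}
Let $p=2$ and suppose that either
\begin{itemize}
\item[$(i)$] $G=0$, $N\ge1$ and $q>2$; or
\item[$(ii)$] $G=1$, $2\le\alpha<N$ and $\frac{4N}{N+\alpha}\le q\le4$.
\end{itemize}
Let $(h,S)$ be a smooth flow on $[0,T]$. There are $C,\hbar_0>0$ such that the following holds for $\hbar\le\hbar_0$ and $T'\le T$. If $\psi$ solves \eqref{S} on $[0,T']$ and $\psi(0)=a_\hbar(0)e^{iS(0)/\hbar}$, then at every time $t\le T'$ the function $A=\psi e^{-iS/\hbar}$ satisfies
\begin{gather}
\|A-a_\hbar\|_2^2+\|A-\sqrt{\rb}\|_2^2\le C\hbar^{-2}\omega,\label{main1}\\
\int_{\R^N}\Big(\hbar^2a^2\Big|\nabla\frac Aa\Big|^2+(|A|+a_\hbar)^{q-2}(|A|-a_\hbar)^2\Big)dx\le C\omega.\label{main2}
\end{gather}
Moreover, if $\nu$ is the inner unit normal to $\Gamma_t$, then for every $L>0$
\begin{equation}\label{main3}
\int_{\Gamma_t}\sup_{|\tau|\le L}\Big|\ell^{-k/2}A(t,x+\ell\tau\nu)-\beta^{k/2}P\big(\sqrt{2\beta}\,\tau\big)\Big|^2d\mathcal H^{N-1}(x)\le C_L\frac{\omega}{\hbar^2}\int_\ell^1\frac{dr}{r^k}
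\end{equation}
for all small $\hbar$, and the right-hand side tends to zero when $q>5/2$. If $(N-2)q<2N$, the solution exists on all of $[0,T]$.
\end{theorem}

No symmetry, analyticity or smallness of $T$ is assumed. By \eqref{main3}, the height and width of the layer at a point of $\Gamma_t$ depend only on the present value of $|\nabla h|$ at that point. In particular, the layer is in general not transported by the fluid. In the cubic case we obtain the exact error of the time-dependent Thomas--Fermi density.

\begin{corollary}\label{c-GPP}
Let $q=4$ in Theorem~\ref{t-main}; this includes the Gross--Pitaevskii and Gross--Pitaevskii--Poisson equations in $\R^3$. Then, uniformly in $t$,
$$\big\|\psi-\sqrt{\rb}\,e^{iS/\hbar}\big\|_2\le C\hbar^{1/3},\qquad \big\||\psi|^2-a_\hbar^2\big\|_2\le C\hbar^{4/3},$$
the integral in \eqref{main3} is $O(\hbar^{2/3}|\log\hbar|)$, and
$$\lim_{\hbar\to0}\hbar^{-2}\big\||\psi|^2-\rb\big\|_2^2=\frac12\int_\R(P^2-s_+)^2ds\int_{\Gamma_t}|\nabla h|\,d\mathcal H^{N-1}.$$
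\end{corollary}

\begin{remark}
The limit flow is given in Theorem~\ref{t-main}, and no existence theorem for it enters the proof. For $G=0$ and $U=0$, every smooth initial state with $\nabla h\neq0$ on $\Gamma_0$ generates a smooth flow, for all $N$ and $q$ \cite[Theorems 2--4]{IT}. In harmonic traps there are the explicit flows of \cite{CD}. For $G=1$, $N=3$ and $\alpha=2$, examples include the static star $\rb=\sin|x|/|x|$ on $B_\pi$, and Makino's pulsating stars \cite{Makino} with $k\in\{1,2,3,4\}$, which exist on arbitrarily long time intervals. Nonsymmetric Euler--Poisson flows are constructed, in spaces of finite regularity, in \cite{GL}.
\end{remark}

The difficulty is that the layer has energy of order $\ell^{k+2}$, and that $a^2$ violates the continuity equation inside the layer by a relative error of order one. A direct energy estimate therefore loses as much as the layer contains. For $q\ge4$ this loss is at least $\hbar^2$, so the phase is lost too. We cancel the error by a velocity corrector that moves mass across the layer. The corrector is explicit, see \eqref{Z}. It decays towards the bulk, and it is uniformly Lipschitz even where the density is exponentially small. We then use an identity in which the modulated energy is amplified only through the Lipschitz norm of the velocity.

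Modulated energies go back to Brenier \cite{Brenier}. Our functional combines the splitting of Lassoued and Mironescu \cite{LaMi} with the relative energies for capillary fluids of \cite{GLT,BGL}.

\subsection{Thomas--Fermi limit for all $p\ge2$}
Convergence of the density $\rho=|\psi|^2$ and the current $J=\hbar\im(\bar\psi\nabla\psi)$ needs much less, and holds for the discontinuous profiles of \cite{GHLM} as well. Let $v,g\in C^2([0,T]\times\R^N)$ be bounded with bounded derivatives. Let $\rb\ge0$ be bounded, compactly supported and nonzero. With $V=G\,I_\alpha*\rb^n$, define at each point $(t,x)$
\begin{equation}\label{L}
\mathcal L(z)=\frac{z^\gamma}\gamma-V\frac{z^n}n+(U-g)z,\qquad h=-\inf_{z>0}\frac{\mathcal L(z)}z .
\end{equation}
We call $(\rb,v,g)$ a \emph{regular flow} if:
\begin{itemize}
\item[(R1)] $\rb(t,x)$ minimises $\mathcal L$ over $[0,\infty)$;
\item[(R2)] $\nabla h\ne0$ on $\Gamma_t=\{h=0\}$, and $h\le-c<0$ outside a ball;
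\item[(R3)] the set $\Omega_t=\{h>0\}$ is carried by the flow of $v$, and \eqref{Euler} holds in $\Omega_t$.
\end{itemize}
For $p=2$ we have $h=V+g-U$ and $\rb=h_+^k$, so this is again a physical vacuum. For $p>2$ the conditions say that the pressure $-\mathcal L(\rb)$ vanishes on $\Gamma_t$ and satisfies the Taylor sign condition. Outside $\overline\Omega_t$, the functions $v$ and $g$ are any extensions that make $h$ negative. Set
$$\mathcal M(t)=\int_{\R^N}\Big(\tfrac12|\hbar\nabla\psi-iv\psi|^2+\mathcal L(\rho)-\mathcal L(\rb)\Big)dx\ge0,$$
and let $\|\sigma\|_*=\sup\{\int f\sigma:\|f\|_\infty+\|\nabla f\|_\infty\le1\}$.

\begin{theorem}\label{t-hydro}
Suppose that either $G=0$ and $q>p=2$, or $G=1$, $1<\alpha<N$, $p\ge2$ and $q\ge\frac{2Np}{N+\alpha}$. For every regular flow on $[0,T]$ there are $c,C>0$ with the following property. If $\psi$ solves \eqref{S} on $[0,T']\subset[0,T]$ and
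$$\delta:=\mathcal M(0)+\|\rho(0)-\rb(0)\|_*^2+\hbar^2\le c,$$
then $\mathcal M(t)+\|\rho-\rb\|_1^2+\|J-\rb v\|_1^2\le C\delta$ for all $t\le T'$.
\end{theorem}

For instance, let $v(0)=\nabla S_0$ and $\psi(0)=\min\{1,h_+/\eta\}\sqrt{\rb}\,e^{iS_0/\hbar}$. If $p=2$, the choice $\eta=\ell$ gives $\delta\lesssim\hbar^2\int_\ell^1r^{k-2}dr$. If $p>2$, the choice $\eta=\hbar$ gives $\delta\lesssim\hbar$.

For a static star with $p=2$, the quantity $\int(\mathcal L(\rho)-\mathcal L(\rb))$ is Rein's distance \cite{Rein}. Related functionals were used for uniqueness near a vacuum in \cite{LXZ,IT,GJW}. Weights that vanish on an interface are familiar from phase-field limits \cite{FLS}.

Condition (R1) also answers a question from \cite[Section 6.2]{GHLM}. There it is asked whether the boundary jump $\lambda$ of a ground state always exceeds the lower bound $\lambda_*=(\frac{p-2}{q-p})^{1/(q-2)}$.

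\begin{proposition}\label{p-jump}
Let $0<\alpha<N$, $p\ge2$, $q>\frac{2Np}{N+\alpha}$, and let $u$ be a radial nonincreasing ground state of \eqref{TF}. If $\alpha>1$, then $(u^2,0,-1)$ is a regular flow. If $p>2$, then for every $\alpha$
$$\lambda=\Big(\frac{q(p-2)}{2(q-p)}\Big)^{\frac1{q-2}}=\Big(\frac q2\Big)^{\frac1{q-2}}\lambda_*>\lambda_* .$$
\end{proposition}

\subsection*{Notations}
We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of $\hbar$, $t$ and $\psi$, and $f\sim g$ if also $g\lesssim f$. Further, $h_\pm=\max\{\pm h,0\}$, $\js=(1+s^2)^{1/2}$, $D_t^w=\partial_t+w\cdot\nabla$ and $\D(f,g)=\int f\,I_\alpha*g$. The relative internal energy is
\begin{equation}\label{e}
e(z|y)=\frac{z^\gamma}\gamma-y^{\gamma-1}z+\Big(1-\frac1\gamma\Big)y^\gamma\sim(z+y)^{\gamma-2}(z-y)^2 .
\end{equation}

\section{Modulated energies}

\subsection{A general identity}
The conserved energy of \eqref{S} is
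$$E=\int\Big(\frac{\hbar^2}2|\nabla\psi|^2+U\rho+\frac{\rho^\gamma}\gamma\Big)-\frac G{2n}\D(\rho^n,\rho^n).$$
Let $w(t,x)$ be a bounded $C^2$ vector field with bounded derivatives. Put
$$\Xi_w=\hbar\nabla\psi-iw\psi,\qquad K_w=\re(\Xi_w\otimes\overline{\Xi_w}).$$
Let $\B_w$ be the symmetric bilinear form with kernel
$$(w(x)-w(y))\cdot\nabla I_\alpha(x-y)-(n-1)\big(\dv w(x)+\dv w(y)\big)I_\alpha(x-y).$$
The local balance laws are
\begin{gather}
\partial_t\rho+\dv J=0,\label{mass}\\
\begin{split}
\frac d{dt}\int J\cdot w=\int\Big(&J\cdot\partial_tw+K_0:\nabla w+\frac{\hbar^2}4\nabla\rho\cdot\nabla\dv w\\
&+\Big(1-\frac1\gamma\Big)\rho^\gamma\dv w-\rho\,w\cdot\nabla U\Big)+\frac G{2n}\B_w(\rho^n,\rho^n).
\end{split}\label{mom}
\end{gather}

\begin{lemma}\label{l-id}
Let $f(t,x)$ be bounded and $C^1$ with bounded derivatives, and set
$$\mathcal E_{w,f}=\int\Big(\frac12|\Xi_w|^2+\frac{\rho^\gamma}\gamma+f\rho\Big)-\frac G{2n}\D(\rho^n,\rho^n),\qquad R=D_t^ww+\nabla(U-f).$$
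Then
\begin{equation}\label{id}
\begin{split}
\frac d{dt}\mathcal E_{w,f}={}&-\int\Big((J-\rho w)\cdot R+K_w:\nabla w+\frac{\hbar^2}4\nabla\rho\cdot\nabla\dv w\Big)\\
&+\int\Big(\rho D_t^wf-\Big(1-\frac1\gamma\Big)\rho^\gamma\dv w\Big)-\frac G{2n}\B_w(\rho^n,\rho^n).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We have $\mathcal E_{w,f}=E-\int J\cdot w+\int\rho(\frac12|w|^2+f-U)$. Differentiate using \eqref{mass} and \eqref{mom}, and substitute $K_0=K_w+J\otimes w+w\otimes J-\rho\,w\otimes w$.
\end{proof}

Suppose that a reference density satisfies $\partial_t\tilde\rho+\dv(\tilde\rho w)=r$. Subtract this from \eqref{mass} and test with a Lipschitz function transported by $w$. This gives
\begin{equation}\label{weak}
\|(\rho-\tilde\rho)(t)\|_*\lesssim\|(\rho-\tilde\rho)(0)\|_*+\int_0^t\big(\|J-\rho w\|_1+\|r\|_1\big),
\end{equation}
with a constant that depends only on $T$ and $\|\nabla w\|_\infty$.

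\subsection{Control of the attraction}
In both theorems $h$ is bounded and Lipschitz in $x$, and $h\le-c$ outside a ball. Moreover $\nabla h$ is continuous in $(t,x)$ and does not vanish on $\{h=0\}$. Hence, uniformly in $t$ and $x$,
\begin{equation}\label{slab}
\big|\{|h|\le\epsilon\}\cap B_r(x)\big|\lesssim\epsilon\,(r^{N-1}+r^N)\qquad(\epsilon,r>0).
\end{equation}
For the same reason, a bounded Lipschitz function that vanishes on $\Gamma_t$ is $O(|h|)$.

The attraction enters the modulated energy with a negative sign. The next lemma shows that it is of lower order. Let $\gamma_0=\frac{2N}{N+\alpha}$ and
$$\mathcal N_w(\sigma)=G\big(\D(\sigma,\sigma)+|\B_w(\sigma,\sigma)|\big).$$

\begin{lemma}\label{l-riesz}
Let $1<\alpha<N$ and $0<\kappa<1$. Let $w$ be bounded and Lipschitz, with Lipschitz divergence if $n>1$. Suppose that $\sigma\in L^1$ satisfies $|\sigma|\lesssim\sigma_1+\sigma_2+\mathbf 1_\Theta$, where $\sigma_1,\sigma_2\ge0$ and
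$$\int|h|^\kappa\sigma_1^2+\int\sigma_2^{\gamma_0}+\int_\Theta|h|\lesssim H .$$
Then for every $\eta\in(0,1)$,
$$\mathcal N_w(\sigma)\le C\big(\eta^{\alpha-1}H+H^{1+\alpha/N}\big)+C_\eta\|\sigma\|_*^2 .$$
\end{lemma}

\begin{proof}
Split $I_\alpha$ with a smooth cutoff at scale $\eta$. The outer part produces kernels $b(x,y)$ for which $b$, $\nabla_xb$, $\nabla_yb$ and $\nabla_x\nabla_yb$ are bounded. They contribute at most $C_\eta\|\sigma\|_*^2$.

The kernels produced by the inner part are bounded by $CI^\eta(x-y)$, where $I^\eta(x)=|x|^{\alpha-N}e^{-|x|^2/\eta^2}$. This function is a superposition of Gaussians, hence positive definite. We may therefore treat the three majorants of $\sigma$ separately. From \eqref{slab} and $\alpha>1$ we get $I^\eta*\mathbf 1_{\{|h|\le\epsilon\}}\lesssim\eta^{\alpha-1}\min\{\epsilon,1\}$. Integrating against $\epsilon^{-\kappa-1}d\epsilon$ gives $I^\eta*|h|^{-\kappa}\lesssim\eta^{\alpha-1}$. By the Cauchy--Schwarz inequality,
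$$\int\sigma_1\,I^\eta*\sigma_1\le\big\|I^\eta*|h|^{-\kappa}\big\|_\infty\int|h|^\kappa\sigma_1^2\lesssim\eta^{\alpha-1}H .$$
The Hardy--Littlewood--Sobolev inequality bounds the term with $\sigma_2$ by $C\|\sigma_2\|_{\gamma_0}^2\lesssim H^{1+\alpha/N}$. Finally, by symmetry,
\[
\int_\Theta I^\eta*\mathbf 1_\Theta\le2\int_\Theta\int_{\{|h(y)|\le|h(x)|\}}I^\eta(x-y)\,dy\,dx\lesssim\eta^{\alpha-1}\int_\Theta|h| .\qedhere
\]
\end{proof}

Both stability estimates will be closed by the following argument.

\begin{lemma}\label{l-gron}
Let $H,d,\mathcal N\ge0$ be continuous on $[0,T']\subset[0,T]$, and let $H(0)+d(0)^2\le\delta$. Suppose that, as long as $H\le c$,
$$H(t)\le H(0)+\mathcal N(t)+C\int_0^t(H+\mathcal N+\delta),\quad d(t)\le Cd(0)+C\int_0^t(H+\delta)^{1/2},\quad \mathcal N\le\tfrac12H+Cd^2 .$$
If $\delta$ is small in terms of $c$, $C$ and $T$, then $H+d^2+\mathcal N\lesssim\delta$ on $[0,T']$.
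\end{lemma}

\begin{proof}
While $H\le c$ we have $H+d^2\lesssim\delta+\int_0^t(H+d^2)$. Gronwall's inequality gives $H+d^2\lesssim\delta$. For small $\delta$ the level $c$ is therefore never reached.
\end{proof}

\section{Proof of Theorem \ref{t-main}}

In this section $n=1$, $v=\nabla S$ and $\rh=a_\hbar^2$. We use the variables
$$\varphi=h/\beta,\qquad s=\varphi/\ell,\qquad\text{so that }\ \ell\js\lesssim1 .$$
The letters $c_0,c_1,\dots$ denote smooth functions of $(t,x)$ that are independent of $\hbar$ and constant outside $B_{R_0}$.

\subsection{The approximate solution}
Define the following functions of $s$:
\begin{equation}\label{Z}
Y=\frac{P'}P,\qquad Q=\frac{P''}P=P^{2/k}-s,\qquad M=k-2sY,\qquad Z=(k+1)Y^2-kQ .
\end{equation}
Since $Y'=Q-Y^2$ and $kQ'=2Y(Q+s)-k$, we have
\begin{equation}\label{Zeq}
Z'+2YZ=M .
\end{equation}
Write $F\in\Sigma(m_-,m_+)$ if $|F|+\js|F'|\lesssim\js^{m_\pm}$ for $\pm s\ge0$. By Lemma~\ref{l-P},
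\begin{equation}\label{symb}
Y\in\Sigma(\tfrac12,-1),\qquad Q,Z\in\Sigma(1,-2),\qquad M\in\Sigma(\tfrac32,-3).
\end{equation}
Because $\ell\js\lesssim1$, every $F\in\Sigma(m_-,m_+)$ satisfies
\begin{equation}\label{rule}
|\nabla(c_jF(s))|\lesssim\ell^{-1}\js^{m_\pm-1}\qquad(\pm s\ge0).
\end{equation}
The residuals will be compared with the function
$$\rr=\ell\js\ \text{ for }s\le0,\qquad \rr=\ell\js^{-2}\ \text{ for }s\ge0 .$$
Note that $h_-\lesssim\rr$. We have $\rh\lesssim\ell^k\js^k$ for $s\ge0$ and $\rh\lesssim\ell^ke^{2s}$ for $s\le0$. Summing over dyadic ranges of $\js$ and using \eqref{slab}, we obtain for each $m\ge0$
\begin{equation}\label{int}
\int\rh\,\rr^2\langle s_-\rangle^m\,dx\lesssim\ell^{k+3}\int_0^{1/\ell}\js^{k-4}ds\sim\omega .
\end{equation}

The first equation in \eqref{hS} gives $D_t^vs=-\Lambda s$, where $\Lambda=\frac1k\dv v+D_t^v\log\beta$. Hence
\begin{equation}\label{defect}
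\partial_ta^2+\dv(a^2v)=\Lambda M(s)\,a^2 .
\end{equation}
This is the defect of order one mentioned in the introduction. To remove it, set
$$w=v+v_1,\qquad v_1=\ell Z(s)\,\xi,\qquad \xi=-\frac{\Lambda}{2\beta}\nabla\varphi .$$
Define the quantum potential $\Pi$ and the residuals $\mu$ and $\theta$ by
$$\Pi=\frac{\hbar^2}2\frac{\Delta a}a,\qquad \mu=a^{2\gamma-2}-\Pi-h,\qquad \partial_ta^2+\dv(a^2w)=\theta a^2 .$$
Outside $B_{R_0}$ we have $w=0$ and $\theta=0$, and $a=O(e^{-1/\ell})$ is constant. Therefore
\begin{equation}\label{conth}
\partial_t\rh+\dv(\rh w)=\theta\rh\quad\text{in }\R^N .
\end{equation}

\begin{lemma}\label{l-res}
We have $|w|+|\nabla w|\lesssim1$, $|\theta|\lesssim\rr\langle s_-\rangle^{3/2}$, and
$$|v_1|+|D_t^vv_1|+|\mu|+|\nabla\mu|+\hbar|\nabla\theta|+\hbar|M(s)|\lesssim\rr .$$
\end{lemma}

\begin{proof}
The bounds for $w$, $v_1$ and $M$ follow from \eqref{symb}, \eqref{rule}, $\hbar=\ell^{3/2}$ and
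$$D_t^vv_1=\ell\big(Z\,D_t^v\xi-\Lambda sZ'\xi\big).$$
By \eqref{beta}, $\frac12|\nabla\varphi|^2=\beta$ on $\{\varphi=0\}$. Since $\nabla\varphi\ne0$ there, we can write $\beta-\frac12|\nabla\varphi|^2=c_0\varphi=\ell c_0s$. Direct differentiation of \eqref{a} gives
$$a^{2\gamma-2}=h+\ell\beta Q,\qquad \Pi=\tfrac12\ell|\nabla\varphi|^2Q-\ell^2c_1Y-\ell^3c_2 .$$
Thus
$$\mu=\ell^2(c_0\,sQ+c_1Y)+\ell^3c_2 .$$
As $sQ,Y\in\Sigma(2,-1)$ and $\ell^3\lesssim\rr$, we get $|\mu|+|\nabla\mu|\lesssim\rr$.

Next, \eqref{Zeq} gives $a^{-2}\dv(a^2v_1)=M\,\xi\cdot\nabla\varphi+\ell c_3Z$. Also
$$\Lambda+\xi\cdot\nabla\varphi=\frac\Lambda\beta\Big(\beta-\frac12|\nabla\varphi|^2\Big)=\ell c_4s .$$
Adding \eqref{defect}, we find $\theta=\ell(c_4\,sM+c_3Z)$, with $sM,Z\in\Sigma(\frac52,-2)$. This proves the bound for $\theta$. By \eqref{rule}, $\hbar|\nabla\theta|$ is $O((\ell\js)^{3/2})$ for $s\le0$ and $O(\ell^{3/2}\js^{-3})$ for $s\ge0$. Both are $O(\rr)$.
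\end{proof}

The Bernoulli residual
$$b=\partial_tS+\tfrac12|\nabla S|^2+h+U-V$$
vanishes in $\Omega_t$. It is bounded in $W^{2,\infty}(\R^N)$, because in case $(ii)$ we have $k\ge1$, so that $\rb$ is Lipschitz. Therefore
\begin{equation}\label{bern}
|b|+|\nabla b|\lesssim h_-\lesssim\rr .
\end{equation}
It remains to compare $V$ with $V_\hbar=G\,I_\alpha*\rh$.

\begin{lemma}\label{l-V}
We have $|V_\hbar-V|\lesssim\sqrt\omega$ and $|\nabla(V_\hbar-V)|\lesssim\sqrt\omega\,\big(1+\big|\log|h|\big|\big)$.
\end{lemma}

\begin{proof}
We may assume $(ii)$. By Lemma~\ref{l-P}, $|\rh-\rb|\lesssim F(|h|)\mathbf 1_{\supp\chi}$, where $F(r)=\hbar^2(\ell+r)^{k-3}$. If $k\ge3$, this is $O(\hbar^2)$ and the claim follows.

Let $1\le k<3$. Then $F$ is decreasing, and $\int_0^{C}F\lesssim\sqrt\omega$ for each fixed $C$. For $k=1$ this is a direct computation. For $k>1$ it follows from the Cauchy--Schwarz inequality, since $\int_0^C(\ell+r)^{k-2}dr\lesssim1$. By the layer-cake formula it now suffices to show that the sets $T_\epsilon=\{|h|\le\epsilon\}\cap\supp\chi$ satisfy
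$$\int_{T_\epsilon}|x-y|^{\alpha-N}dy\lesssim\epsilon,\qquad \int_{T_\epsilon}|x-y|^{\alpha-1-N}dy\lesssim\epsilon\big(1+\big|\log|h(x)|\big|\big).$$
The first bound follows from \eqref{slab}. In the second integral, the region $|x-y|\ge1$ contributes $O(\epsilon)$. So does each dyadic shell of smaller radius, because $\alpha\ge2$. For a small fixed $c$, the ball $|x-y|<c|h(x)|$ contributes $O(|h(x)|)$, and it meets $T_\epsilon$ only if $|h(x)|\le2\epsilon$. Counting the remaining shells gives the logarithm.
\end{proof}

\subsection{Stability of the layer}
Put $X=\nabla\log a$, which is smooth and compactly supported. Define
$$\Xi=\Xi_w-\hbar X\psi,\qquad \sigma=\rho-\rh,\qquad H=\int\Big(\frac12|\Xi|^2+e(\rho|\rh)+h_-^2\rho\Big).$$
Note that
\begin{equation}\label{psiXi}
\bar\psi\,\Xi=\hbar\big(\tfrac12\nabla\rho-\rho X\big)+i(J-\rho w).
\end{equation}
The last term in $H$ controls the mass outside the fluid. Its weight is quadratic so that the tail of the layer costs only $O(\omega)$. We claim that
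\begin{equation}\label{rhor}
\int\rho\,\rr^2\lesssim H+\omega .
\end{equation}
Indeed, $\rr\lesssim h_-$ where $s\le-1$, and \eqref{int} applies where $\rho\le2\rh$. At the remaining points $\rr^2\lesssim\ell\lesssim\rh^{\gamma-1}$, and so $\rho\,\rr^2\lesssim\rho^\gamma\lesssim e(\rho|\rh)$.

\begin{lemma}\label{l-H}
Let $f=V_\hbar-\rh^{\gamma-1}+\Pi+h_-^2$ and $R=D_t^ww+\nabla(U-f)$. Then
\begin{equation}\label{Hid}
\begin{split}
\frac d{dt}\Big(H-\frac G2\D(\sigma,\sigma)\Big)={}&-\int\Big(\re(\Xi\otimes\overline\Xi):\nabla w+(\gamma-1)e(\rho|\rh)\dv w\Big)-\frac G2\B_w(\sigma,\sigma)\\
&-\int\Big(R\cdot\im(\bar\psi\,\Xi)+\frac\hbar2\nabla\theta\cdot\re(\bar\psi\,\Xi)\Big)\\
&+\int\rho\,D_t^w(h_-^2)-(\gamma-1)\int\theta\rh^{\gamma-1}\sigma+G\,\D(\theta\rh,\sigma).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Since $\Pi=\frac{\hbar^2}2(\dv X+|X|^2)$, an integration by parts gives $\frac12\int|\Xi|^2=\int(\frac12|\Xi_w|^2+\Pi\rho)$. Hence
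$$H-\frac G2\D(\sigma,\sigma)=\mathcal E_{w,f}+\Big(1-\frac1\gamma\Big)\int\rh^\gamma-\frac G2\D(\rh,\rh).$$
We apply \eqref{id}. The terms with $R$ and $h_-^2$ appear directly. The others fall into three groups.

\emph{Quantum terms.} From $D_t^w\log a=\frac12(\theta-\dv w)$ we get, summing over repeated indices,
$$D_t^wX_i=\tfrac12\partial_i(\theta-\dv w)-X_j\partial_iw_j,\qquad D_t^w\dv X=\dv D_t^wX-\partial_iw_j\,\partial_jX_i .$$
Integrating by parts,
\begin{align*}
\frac2{\hbar^2}\int\rho\,D_t^w\Pi&=\int\Big((2\rho X-\nabla\rho)\cdot D_t^wX+X_i\,\partial_j\rho\,\partial_iw_j+\rho X\cdot\nabla\dv w\Big)\\
&=\int\Big(\big(\rho X-\tfrac12\nabla\rho\big)\cdot\nabla\theta+\tfrac12\nabla\rho\cdot\nabla\dv w+\mathsf T:\nabla w\Big),
\end{align*}
where $\mathsf T=X\otimes\nabla\rho+\nabla\rho\otimes X-2\rho X\otimes X$. Now $\re(\Xi\otimes\overline\Xi)=K_w-\frac{\hbar^2}2\mathsf T$. Using \eqref{psiXi}, we obtain
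$$\int\Big(\rho D_t^w\Pi-K_w:\nabla w-\frac{\hbar^2}4\nabla\rho\cdot\nabla\dv w\Big)=-\int\Big(\re(\Xi\otimes\overline\Xi):\nabla w+\frac\hbar2\nabla\theta\cdot\re(\bar\psi\,\Xi)\Big).$$
The term with $\nabla\dv w$, a field of size $\ell^{-1}$, has cancelled.

\emph{Pressure terms.} By \eqref{conth}, $D_t^w\rh=(\theta-\dv w)\rh$. Therefore
\begin{multline*}
\Big(1-\frac1\gamma\Big)\frac d{dt}\int\rh^\gamma-\int\Big(\rho\,D_t^w\rh^{\gamma-1}+\Big(1-\frac1\gamma\Big)\rho^\gamma\dv w\Big)\\
=-(\gamma-1)\int\big(e(\rho|\rh)\dv w+\theta\rh^{\gamma-1}\sigma\big).
\end{multline*}

\emph{Riesz terms.} Again by \eqref{conth},
$$\int\rho\,D_t^wV_\hbar=G\B_w(\rho,\rh)+G\D(\rho,\theta\rh),\qquad \frac d{dt}\D(\rh,\rh)=\B_w(\rh,\rh)+2\D(\rh,\theta\rh).$$
Together with $-\frac G2\B_w(\rho,\rho)$, these terms contribute $-\frac G2\B_w(\sigma,\sigma)+G\D(\theta\rh,\sigma)$.
\end{proof}

The next proposition also shows that the conclusions of Theorem~\ref{t-main} persist under small perturbations of the initial data. Write $\Psi=a_\hbar e^{iS/\hbar}$.

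\begin{proposition}\label{p-stab}
Let $\psi$ be any solution on $[0,T']\subset[0,T]$. If $\delta=H(0)+\|\sigma(0)\|_*^2+\omega$ is small enough, then for $t\le T'$
$$H(t)+\|\sigma(t)\|_*^2\lesssim\delta,\qquad \|(\psi-\Psi)(t)\|_2^2\lesssim\|(\psi-\Psi)(0)\|_2^2+\hbar^{-2}\delta .$$
\end{proposition}

\begin{proof}
{\sc Step 1: the energy.} Mass is conserved, so $\|\rho\|_1\lesssim1$. While $H\le1$ we also have $\|\rho\|_\gamma\lesssim1$. By H\"older's inequality and \eqref{slab}, $\int\rho\,(1+\log^2|h|)\lesssim1$.

By Lemma~\ref{l-res}, the first line on the right of \eqref{Hid} is $O(H+\mathcal N_w(\sigma))$. For the second line, write
$$R=\nabla b+D_t^vv_1+v_1\cdot\nabla w+\nabla\mu+\nabla\big(\rh^{\gamma-1}-a^{2\gamma-2}\big)-\nabla(h_-^2)+\nabla(V-V_\hbar).$$
The fifth term is bounded and is supported where $\rr\sim1$. So every term but the last is $O(\rr)$, by Lemma~\ref{l-res} and \eqref{bern}. With Lemma~\ref{l-V} and \eqref{rhor} we get
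$$\int\rho\,\big(|R|^2+\hbar^2|\nabla\theta|^2\big)\lesssim H+\omega .$$
Hence the second line is $O(H+\omega)$.

In the third line, $D_t^wh=-\frac1kh\dv v+v_1\cdot\nabla h$. So $|D_t^w(h_-^2)|\lesssim\rr^2$, and \eqref{rhor} applies. Next, use Young's inequality separately on $\{\rho\le2\rh\}$ and on $\{\rho>2\rh\}$. It gives
$$|\theta|\,\rh^{\gamma-1}|\sigma|\lesssim e(\rho|\rh)+\rh^\gamma\,\theta^2(1+|\theta|)^k .$$
By \eqref{int}, the integral of the right-hand side is $O(H+\omega)$. The same estimate gives $\|\theta\rh\|_2^2\lesssim\omega$. Since $\theta\rh$ is supported in a fixed ball, $\|\theta\rh\|_1^2+G\D(\theta\rh,\theta\rh)\lesssim\omega$. As $\D$ is positive definite, $G|\D(\theta\rh,\sigma)|\lesssim\omega+\mathcal N_w(\sigma)$.

This proves the first hypothesis of Lemma~\ref{l-gron}, with $\mathcal N=\mathcal N_w(\sigma)$. The second, with $d=\|\sigma\|_*$, follows from \eqref{weak} and \eqref{psiXi}. The third is trivial if $G=0$. If $G=1$, then $\gamma_0\le\gamma\le2$. Fix $z_0\ge1+2\sup\rh$ independently of $\hbar$. By \eqref{e}, $\sigma^2\lesssim e(\rho|\rh)$ on $\{\rho\le z_0\}$, and $|\sigma|^{\gamma_0}\lesssim e(\rho|\rh)$ on $\{\rho>z_0\}$. So Lemma~\ref{l-riesz} applies with $\Theta=\varnothing$. Choosing $\eta$ and $c$ small gives the third hypothesis. We conclude that $H+\|\sigma\|_*^2+\mathcal N_w(\sigma)\lesssim\delta$.

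\smallskip
{\sc Step 2: the wave function.} By \eqref{defect} and the definitions of $b$ and $\mu$,
$$\Big(i\hbar\partial_t+\frac{\hbar^2}2\Delta\Big)\big(ae^{iS/\hbar}\big)=\Big(U+a^{2\gamma-2}-V+\frac{i\hbar}2\Lambda M-b-\mu\Big)ae^{iS/\hbar}.$$
The cutoff $\chi$ adds exponentially small errors. By Lemmas~\ref{l-res} and~\ref{l-V}, \eqref{bern} and \eqref{int},
$$\Big(i\hbar\partial_t+\frac{\hbar^2}2\Delta\Big)\Psi=\big(U+\rh^{\gamma-1}-V_\hbar\big)\Psi+\mathfrak e,\qquad\|\mathfrak e\|_2^2\lesssim\omega .$$
So $\zeta=\psi-\Psi$ solves a Schr\"odinger equation with the real potential $U+\rho^{\gamma-1}-G\,I_\alpha*\rho$ and the source
$$\big(\rho^{\gamma-1}-\rh^{\gamma-1}-G\,I_\alpha*\sigma\big)\Psi-\mathfrak e .$$
We pair this equation with $\zeta\in H^1\cap L^q$ and take the imaginary part. By \eqref{e},
\begin{align*}
|\rho^{\gamma-1}-\rh^{\gamma-1}|^2\,|\Psi|^2&\lesssim\rh^{\gamma-1}e(\rho|\rh)\lesssim e(\rho|\rh)&&\text{on }\{\rho\le2\rh\},\\
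|\rho^{\gamma-1}-\rh^{\gamma-1}|\,|\Psi|\,|\zeta|&\lesssim\rho^\gamma\lesssim e(\rho|\rh)&&\text{on }\{\rho>2\rh\}.
\end{align*}
If $G=1$, the Sobolev inequality gives
$$\|\Psi\,I_\alpha*\sigma\|_2^2\lesssim\|I_\alpha*\sigma\|_{2N/(N-\alpha)}^2\lesssim\D(\sigma,\sigma)\lesssim\delta .$$
Altogether $\hbar\frac d{dt}\|\zeta\|_2^2\lesssim\sqrt\delta\,\|\zeta\|_2+\delta$, and the second estimate follows.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
For the given data $\sigma(0)=0$ and $\Xi(0)=(\hbar a\nabla\chi-iv_1a_\hbar)e^{iS/\hbar}$. By \eqref{int}, $H(0)\lesssim\omega$. So Proposition~\ref{p-stab} applies with $\delta\sim\omega$. By Lemma~\ref{l-P},
$$\|a_\hbar-\sqrt{\rb}\|_2^2\lesssim\ell^{k+1}\int_0^{1/\ell}\js^{k-6}ds\lesssim\hbar^{-2}\omega ,$$
and \eqref{main1} follows. Next, $\hbar a\nabla(A/a)=e^{-iS/\hbar}(\Xi+iv_1\psi)$. Hence \eqref{main2} follows from $H\lesssim\omega$, \eqref{rhor} and \eqref{e}. For fixed $\hbar$, the bound on $H$ also controls $\|\psi\|_{H^1}$ uniformly in $T'$. If $(N-2)q<2N$, the solution therefore extends to $[0,T]$.

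To prove \eqref{main3}, use normal coordinates $x+r\nu(x)$, with $x\in\Gamma_t$ and $|r|\le r_0$. Here $r_0$ is small and independent of $t$. Put $\phi=A/a-1$. On this collar $\chi=1$, so \eqref{main1} and \eqref{main2} give
$$\int_{\{|r|\le r_0\}}a^2\big(|\phi|^2+|\nabla\phi|^2\big)\lesssim\hbar^{-2}\omega .$$
For $-L\ell\le r\le r_0$ we have $a^2\ge c_L(\ell+r_+)^k$. On almost every normal line, compare $\phi$ with its mean over $[r_0/2,r_0]$. The Cauchy--Schwarz inequality yields
$$\sup_{|r|\le L\ell}|\phi|^2\le C_L\int_\ell^1\frac{dr}{r^k}\ \int_{-L\ell}^{r_0}a^2\big(|\phi|^2+|\partial_r\phi|^2\big)dr .$$
We integrate this over $\Gamma_t$. Since $|\nabla\varphi|=\sqrt{2\beta}$ on $\Gamma_t$, we also have
$$\ell^{-k/2}a(t,x+\ell\tau\nu)=\beta^{k/2}P(\sqrt{2\beta}\,\tau)+O(\ell)\qquad(|\tau|\le L).$$
This proves \eqref{main3}. Up to logarithms, its right-hand side is $\ell^{\min\{k,1,4-k\}}$. It tends to zero for $k<4$, that is, for $q>5/2$.
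\end{proof}

\begin{proof}[Proof of Corollary \ref{c-GPP}]
Here $k=1$ and $\omega\sim\hbar^{8/3}$, so the bounds follow from \eqref{main1}--\eqref{main3}. On $B_{R_0}$ we have $a_\hbar^2-\rb=\ell\beta(P^2-s_+)$, and $P^2-s_+=O(\js^{-2})$. By the coarea formula,
$$\ell^{-3}\|a_\hbar^2-\rb\|_2^2\to\int_\R(P^2-s_+)^2ds\int_{\Gamma_t}\frac{\beta^2}{|\nabla\varphi|}\,d\mathcal H^{N-1}.$$
It remains to note that $\beta^2/|\nabla\varphi|=\frac12|\nabla h|$ on $\Gamma_t$, and that $\||\psi|^2-a_\hbar^2\|_2=o(\hbar)$.
\end{proof}

\begin{remark}\label{r-trap}
A confining potential such as $U=|x|^2$ can be written as $U_0+U_1$. Here $U_0$ is smooth and compactly supported, and $U_1\ge0$ vanishes on $\supp\chi$. Add $U_1$ to $f$ and $\int U_1\rho$ to $H$. Since $D_t^wU_1=0$ and $U_1\Psi=0$, the proof is unchanged for solutions in the corresponding energy space.
\end{remark}

\section{Convergence of the density and the current}

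In this section $(\rb,v,g)$ is a regular flow. We write
$$D_t=D_t^v,\qquad f=U-g,\qquad W(z)=\mathcal L(z)-\mathcal L(\rb),\qquad \sigma=\rho^n-\rb^n .$$

\subsection{Lower bounds for $W$}
By \eqref{L} and (R1), there is a constant $z_0>1+2\sup\rb$ such that
\begin{equation}\label{W0}
W(z)\ge h_-z\quad(z\ge0),\qquad W(z)\gtrsim z^\gamma\quad(z\ge z_0).
\end{equation}
Let first $p=2$. Then $W(z)=e(z|\rb)+h_-z$. For $\kappa\in(0,1)$ with $\kappa\ge1-k$ we have
\begin{equation}\label{Wgas}
W(z)\gtrsim|h|^\kappa(z-\rb)^2\qquad(z\le z_0).
\end{equation}
For $\gamma\le2$ this follows from \eqref{e}. For $\gamma>2$, use also $\rb^{\gamma-2}=h^{1-k}$ in $\Omega_t$, and $z^\gamma+|h|z\ge|h|^{1-k}z^2$ outside.

Now let $p>2$. Fix $h_0>0$ such that the set $\{h\ge-h_0\}$ is bounded. On this set $V\sim1$. Put
$$z_1=\Big(\frac{(n-1)V}{\gamma-1}\Big)^{\frac1{\gamma-n}},\qquad z_2=\Big(\frac\gamma n\Big)^{\frac1{\gamma-n}}z_1>z_1 .$$
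The function $\mathcal L$ is concave on $[0,z_1]$ and strictly convex on $[z_1,\infty)$. The infimum in \eqref{L} is attained at $z_2$, so
\begin{equation}\label{z2}
\mathcal L(z_2)=-hz_2,\qquad \mathcal L'(z_2)=-h .
\end{equation}
Thus $\rb=0$ where $h<0$. Where $h>0$, $\rb$ is the zero of $\mathcal L'$ in $(z_2,\infty)$. Let $\hat z=\rb$ where $h>0$, and $\hat z=z_2$ where $-h_0\le h\le0$. By the implicit function theorem, $\hat z$ is Lipschitz in $x$. We claim that on $\{h\ge-h_0\}$
\begin{equation}\label{Wliq}
W(z)\gtrsim z+h_+\quad(0\le z\le z_1),\qquad W(z)\gtrsim(z-\hat z)^2+h_-\quad(z_1\le z\le z_0).
\end{equation}
Suppose that $h\ge0$. The second bound holds by convexity, since $\mathcal L''\gtrsim1$ on $[\frac12(z_1+z_2),z_0]$. In particular $W(z_1)\gtrsim1$. Also $W(0)\ge hz_2$, so the first bound follows by concavity. If $h<0$, then $W(z)=(\mathcal L(z)+hz)+h_-z$, and the bracket is covered by the case $h=0$.

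Let $\Theta$ be the set where $\rho$ lies in the wrong well of $\mathcal L$:
$$\Theta=\{h>0,\ \rho\le z_1\}\cup\{-h_0\le h<0,\ z_1\le\rho\le z_0\}.$$
For $p=2$ let $\Theta=\varnothing$, and for $p>2$ let $\kappa=\frac12$. By \eqref{W0}, \eqref{Wgas} and \eqref{Wliq}, in both cases
\begin{equation}\label{three}
\begin{aligned}
W(\rho)&\gtrsim|h|^\kappa\big(\sigma^2+(\rho-\rb)^2\big)&&\text{on }\{\rho\le z_0\}\setminus\Theta,\\
W(\rho)&\gtrsim\rho^\gamma&&\text{on }\{\rho>z_0\},\\
W(\rho)&\gtrsim|h|&&\text{on }\Theta .
\end{aligned}
\end{equation}
For $p>2$ the first line holds without the factor $|h|^\kappa$.

\subsection{Proof of Theorem \ref{t-hydro}}
{\sc Step 1: the energy.} Let $\mathcal J$ be the Jacobian of the flow of $v$. By (R3), $\rb\mathcal J$ is constant along trajectories. Changing to Lagrangian variables, we find that the time derivative of
$$\int\Big(\frac{\rb^\gamma}\gamma+f\rb\Big)-\frac G{2n}\D(\rb^n,\rb^n)$$
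equals the second line of \eqref{id}, with $(\rb,v)$ in place of $(\rho,w)$. In the same way,
$$D_tV(x)=G\int\Big((v(x)-v(y))\cdot\nabla I_\alpha(x-y)-(n-1)\dv v(y)\,I_\alpha(x-y)\Big)\rb^n(y)\,dy .$$
Since $\alpha>1$, this is a bounded Lipschitz function of $x$. So are
$$b_1=D_tf+(\gamma-1)f\dv v,\qquad b_2=D_tV+(\gamma-n)V\dv v .$$
We subtract the identity for $\rb$ from \eqref{id} with $w=v$, and expand the quadratic forms around $\rb^n$. This gives
\begin{equation}\label{Mid}
\begin{split}
\frac d{dt}\Big(\mathcal M-\frac G{2n}\D(\sigma,\sigma)\Big)={}&-\int\Big((J-\rho v)\cdot R+K_v:\nabla v+\frac{\hbar^2}4\nabla\rho\cdot\nabla\dv v\Big)-\frac G{2n}\B_v(\sigma,\sigma)\\
&+\int\Big(b_1(\rho-\rb)-\frac{b_2}n\sigma-(\gamma-1)W(\rho)\dv v\Big).
\end{split}
\end{equation}
The field $R=D_tv+\nabla g$ is bounded, Lipschitz and zero in $\Omega_t$. Hence $\rho|R|^2\lesssim h_-\rho\le W(\rho)$. Also $\hbar|\nabla\rho|\le2|\psi||\Xi_v|$. So the first integral is $O(\mathcal M+\hbar^2)$. We claim that
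\begin{equation}\label{claim}
\Big|b_1(\rho-\rb)-\frac{b_2}n\sigma\Big|\lesssim W(\rho).
\end{equation}
In $\Omega_t$ we have $\rb^{\gamma-1}-V\rb^{n-1}+f=0$. Multiplying by $\mathcal J^{\gamma-1}$ and differentiating along trajectories gives $b_1=b_2\rb^{n-1}$ in $\Omega_t$. If $p=2$, it follows that $|b_1-b_2|\lesssim h_-$, and \eqref{W0} gives \eqref{claim}.

Let $p>2$. On $\Gamma_t$ the inner limit of $\rb$ is $z_2$. By \eqref{z2}, $V$ and $f$ are fixed multiples of $z_2^{\gamma-n}$ and $z_2^{\gamma-1}$ there. Since $z_2\mathcal J$ is constant along boundary trajectories, $b_1=b_2=0$ on $\Gamma_t$. Thus $|b_1|+|b_2|\lesssim|h|$. Outside $\Omega_t$, \eqref{claim} now follows from \eqref{W0}. In $\Omega_t$ its left-hand side is at most
$$Ch\,\big|\rho^n-\rb^n-n\rb^{n-1}(\rho-\rb)\big| .$$
This is $O(h)$ for $\rho\le z_1$, $O((\rho-\rb)^2)$ for $z_1\le\rho\le z_0$, and $O(\rho^\gamma)$ for $\rho\ge z_0$. So \eqref{claim} follows from \eqref{Wliq} and \eqref{W0}.

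We have verified the first hypothesis of Lemma~\ref{l-gron}, with $H=\mathcal M$ and $\mathcal N=\mathcal N_v(\sigma)$. The second, with $d=\|\rho-\rb\|_*$, follows from \eqref{weak}.

\smallskip
{\sc Step 2: the attraction.} Let $G=1$. Since $\gamma\ge n\gamma_0$, \eqref{three} shows that Lemma~\ref{l-riesz} applies with $H=\mathcal M$. For $p=2$ we have $\|\sigma\|_*=d$, and the third hypothesis of Lemma~\ref{l-gron} follows.

For $p>2$ we must compare $\|\sigma\|_*$ with $d$. Given $0<\epsilon<h_0/2$, choose a Lipschitz function $m_\epsilon$, bounded independently of $\epsilon$, such that
$$m_\epsilon=\hat z^{n-1}\ \text{ on }\{|h|\le\epsilon\},\qquad m_\epsilon=n\rb^{n-1}\ \text{ on }\{|h|\ge2\epsilon\}.$$
Then
\begin{equation}\label{m}
|\sigma-m_\epsilon(\rho-\rb)|\le C\,\mathbf 1_{\{|h|\le2\epsilon\}}W(\rho)^{1/2}+C_\epsilon W(\rho).
\end{equation}
To check this, consider four cases.
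\begin{itemize}
\item On $\{\rho>z_0\}$ and on $\Theta\cap\{|h|>\epsilon\}$, use the last two lines of \eqref{three}.
\item On $\Theta\cap\{|h|\le\epsilon\}$ the left-hand side equals $\rho\,|\rho^{n-1}-\hat z^{n-1}|$, and \eqref{Wliq} applies.
\item At the other points with $|h|\le2\epsilon$, use the first line of \eqref{three} without the weight.
\item At the remaining points the left-hand side is $O((\rho-\rb)^2)$ in $\Omega_t$ and $O(\rho)$ outside. Both are at most $C_\epsilon W(\rho)$.
\end{itemize}
Testing \eqref{m} with Lipschitz functions and using \eqref{slab}, we get
$$\|\sigma\|_*^2\le C\epsilon\mathcal M+C_\epsilon(d^2+\mathcal M^2).$$
We choose first $\eta$ in Lemma~\ref{l-riesz}, then $\epsilon$, and then $c$. This gives $\mathcal N\le\frac12\mathcal M+Cd^2$ whenever $\mathcal M\le c$.

\smallskip
{\sc Step 3: conclusion.} By Lemma~\ref{l-gron}, $\mathcal M\lesssim\delta$. Outside a fixed ball $\rho\lesssim W(\rho)$. Inside it, \eqref{slab} shows that $|h|^{-\kappa}$ is integrable and that $|\Theta|^2\lesssim\int_\Theta|h|$. So \eqref{three} gives $\|\rho-\rb\|_1^2\lesssim\delta$. Finally,
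$$\|J-\rb v\|_1\le\|\psi\|_2\|\Xi_v\|_2+\|v\|_\infty\|\rho-\rb\|_1\lesssim\sqrt\delta .$$
This completes the proof.\qed

\subsection{Proof of Proposition \ref{p-jump}}
Put $F(u)=\int(u^2/2+|u|^q/q)$ and $D(u)=\D(|u|^p,|u|^p)$. A ground state in the sense of \cite{GHLM} minimises $F-\frac1{2p}D$ among nonzero functions with $(N+\alpha)D=2NpF$. Every nonzero function has exactly one dilate that satisfies this constraint. The energy of that dilate is a constant multiple of $F^{1+N/\alpha}D^{-N/\alpha}$. Hence $u$ maximises $D/F^{1+\alpha/N}$ over $L^2\cap L^q$.

By \cite[Theorem 1.3 and Lemma 3.2]{GHLM}, the set $\{u>0\}$ is a ball $B_R$, $u$ is bounded and continuous in $B_R$, and $V=I_\alpha*u^p$ is continuous. Replace $u$ by a constant $z\ge0$ on a ball $B_r(x)$ with $|x|\ne R$, and let $r\to0$. The quadratic term in the change of $D$ is $O(r^{N+\alpha})=o(r^N)$. Maximality and the constraint therefore give
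$$\frac{V(x)}p\big(z^p-u(x)^p\big)\le\frac{z^2-u(x)^2}2+\frac{z^q-u(x)^q}q .$$
This is (R1) for $\rb=u^2$, $U=0$ and $g=-1$.

It follows that $h\ge0$ in $B_R$ and $h\le0$ outside, so $h=0$ on $\partial B_R$. If $p>2$, then $\lambda^2=z_2$ there, and \eqref{z2} reads
$$\frac{z_2^{\gamma-1}}\gamma+1=\frac{Vz_2^{n-1}}n,\qquad z_2^{\gamma-1}+1=Vz_2^{n-1}.$$
Eliminating $V$ gives $\lambda^{q-2}=\gamma(n-1)/(\gamma-n)$, which is the stated value.

Let $\alpha>1$. The function $V$ is a superposition of the potentials $I_\alpha*\mathbf 1_{B_r}$. The gradient of such a potential at $x$ is $-\int_{\partial B_r}I_\alpha(x-y)\frac yr\,d\mathcal H^{N-1}(y)$. Reflecting $y$ in the hyperplane $x^\perp$ shows that its radial component is negative for $x\ne0$. Since $h$ is a function of $V$ with positive derivative, and $h\to-1$ at infinity, (R2) holds. Condition (R3) is immediate.\qed

\section{Conclusion and open questions}

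For $p=2$ and prepared initial data, the Thomas--Fermi approximation describes the wave function up to a moving physical vacuum boundary. The stationary corner layer persists along the motion, with parameters set by the local slope of $h$. Several questions remain.

\subsection{\textmd{\it Complete expansions}}
The convergence in \eqref{main3} is uniform across the layer, but holds only in $L^2$ along $\Gamma_t$. An expansion to all orders should give uniform convergence and remove the restriction $q>5/2$. It would require correctors in the bulk.

\subsection{\textmd{\it Flows of limited smoothness}}
With self-attraction, one expects $h$ to contain a term of order $\operatorname{dist}(x,\Gamma_t)^{k+\alpha}$. Smoothness up to the boundary is therefore natural for $\alpha=2$ and integer $k$, but not in general. Theorem~\ref{t-hydro} allows such terms, whereas Theorem~\ref{t-main} does not. For $k+\alpha<1$ we expect the layer itself to be nonlocal.

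\subsection{\textmd{\it The case $p>2$}}
Ground states and their Galilean translates are regular flows. If $q=2p-2\alpha/N$, so are the expanding and collapsing profiles $(1+ct)^{-N}u^2(x/(1+ct))$. We do not know a general local existence theorem for regular flows with $p>2$. The analogue of Theorem~\ref{t-main} for the transition layer at the jump is also open.

\appendix
\section{The layer profile}\label{app}

\begin{lemma}\label{l-P}
For every $k>0$, problem \eqref{P} has a smooth positive solution with the following properties. As $s\to+\infty$ it has an asymptotic expansion
$$P(s)=s^{k/2}\big(1+d_1s^{-3}+d_2s^{-6}+\dots\big),$$
which may be differentiated term by term. As $s\to-\infty$,
$$P=O(e^{s}),\qquad P'/P=|s|^{1/2}+O(|s|^{-1}).$$
In particular, \eqref{symb} holds.
\end{lemma}

\begin{proof}
For large $C_0$, the function $\overline P=(C_0+\js)^{k/2}$ is a supersolution, since $\overline P^{2/k}-s\ge C_0\ge\overline P''/\overline P$. For $s_0>4$, the function
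$$(s_0-4)^{k/2}\cos\big(\tfrac\pi2(s-s_0)\big)\,\mathbf 1_{\{|s-s_0|<1\}}$$
is a weak subsolution below $\overline P$, because $\pi^2/4<3$. On $[-j,j]$, monotone iteration from $\overline P$ gives a solution with boundary values $\overline P(\pm j)$. It lies above $0$ and above all these subsolutions with $s_0+1<j$. Letting $j\to\infty$, we obtain a solution on $\R$ with
$$(s-4)_+\le P^{2/k}\le C_0+\js .$$
It is positive by uniqueness for the initial value problem, and hence smooth.

The equation $P^{2/k}=s+P''/P$ determines the coefficients $d_j$ recursively. Let $P_m$ be the series truncated after $d_m$. For large $s$, the difference $z=P-P_m$ satisfies
$$z''-\big(\tfrac2ks+O(1)\big)z=O(s^{k/2-2-3m})$$
and grows at most polynomially. We compare $\pm z$ with $Cs^{k/2-3-3m}+\epsilon e^s$ and let $\epsilon\to0$. This gives $z=O(s^{k/2-3-3m})$. The equation and interpolation then bound each derivative of $z$, with a loss of powers of $s$ that is independent of $m$. Since $m$ is arbitrary, the expansion may be differentiated.

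For $s\le-1$ we have $P''\ge P$. Comparison with $Ce^s+\epsilon e^{-s}$ gives $P=O(e^s)$. Thus $P$ is the decaying solution of the linear equation $P''=QP$, where $Q=|s|+O(e^{2s/k})$. The Liouville--Green theorem \cite[Chapter 6, Theorem 2.1]{Olver} gives $Y=|s|^{1/2}(1+O(|s|^{-3/2}))$. Consequently
$$Y'=Q-Y^2=O(|s|^{-1/2}),\qquad Q'=\tfrac2kYP^{2/k}-1=O(1).$$
This proves \eqref{symb} for $s\le0$. For $s\ge0$ it follows from the expansion, which gives $Y=\frac k{2s}+O(s^{-4})$ and $Q=O(s^{-2})$, together with the corresponding bounds on the derivatives.
\end{proof}

\end{document}
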